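\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\cQ{{\mathcal Q}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textit{Step #1.}}

\begin{document}

\title{Horton self-similarity of the planar percolation tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The merger history of site percolation clusters on the triangular lattice is the level set tree of a two-dimensional white noise. We prove that this tree obeys the root-Horton law: the density of branches of Horton-Strahler order $k$ is $R^{-k+o(k)}$ for a finite constant $R>2$. The diameters of the corresponding clusters, their masses, and the distances of their formation levels from the critical point obey Horton laws with exponents $R^{1/2}$, $R^{91/96}$ and $R^{-3/8}$. The proof shows that each order lives on a single spatial scale, and then compares different scales through the near-critical scaling limit.
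\end{abstract}

\maketitle

\section{Introduction}\label{intro}

{\it Horton's law} is the geometric decay, in $k$, of the number of branches of Horton-Strahler order $k$ in a large tree. It was discovered in river networks \cite{Horton,Strahler} and has since been reported for many other branching structures. It is a theorem for critical binary Galton-Watson trees \cite{Shreve,BWW} and for level set trees of symmetric random walks \cite{ZK}; see \cite{KZsurvey} for a survey. Kovchegov and Zaliapin \cite{KZ} proved it, in the form called the {\it root-Horton law}, for Kingman's coalescent. They also showed that Kingman's tree is, up to one pruning, the level set tree of a white noise on the line. All these proofs rest on a recursive description of the tree, given by a branching property or by a closed system of equations.

The level set tree of a white noise in the plane has no known description of this kind. It records how the lakes of an uncorrelated landscape merge as the water rises, or equivalently how percolation clusters coalesce as the density grows. Here the rate at which two clusters merge depends on their shapes and positions, and the large mergers take place near a phase transition. Gabrielov, Newman and Turcotte \cite{GNT} proposed to describe cluster growth as a self-similar {\it inverse cascade} through the Horton-Strahler orders, and solved a kinetic model of it. Zaliapin, Wong and Gabrielov \cite{ZWG05,ZWG06} simulated percolation on the square lattice. They found that cluster masses grow geometrically with the order, with ratio about $4.2$, and that cluster numbers decay geometrically. They also argued heuristically that the logarithms of the two ratios differ by the factor $96/91$. To our knowledge, none of these laws has been proved on any planar lattice.

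We prove these laws, in root form, for site percolation on the triangular lattice. We show in addition that the order of a typical branch determines its diameter, its mass and the distance of its level from the critical point up to bounded factors, and that the order of the whole tree on a torus has bounded fluctuations. We do not determine the value of the Horton exponent, and we do not prove that the ratios of consecutive branch numbers converge.

We use the near-critical estimates of Kesten \cite{Kesten} and the scaling limit of Garban, Pete and Schramm \cite{GPS13,GPS18a}. This limit and its refinements \cite{GPS18b,Yao} describe macroscopic clusters. The order of a cluster, however, is accumulated over all scales down to the lattice spacing, and it is not a monotone function of the noise. Most of the work goes into showing that it is nevertheless almost determined by the diameter of the cluster.

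Section~\ref{self} recalls level set trees and Horton-Strahler orders, and Sect.~\ref{perc} lists the results on percolation that we use. The theorems are stated in Sect.~\ref{results}. Section~\ref{counting} contains estimates on the numbers of mergers and branches. Section~\ref{scale} shows that each order has a single spatial scale. The root-Horton law is proved in Sect.~\ref{existence}, and the results on individual clusters and on the torus in Sect.~\ref{geometry}. Open questions are collected in Sect.~\ref{discussion}. Three lemmas are proved in the appendices.

\section{Self-similar trees}\label{self}

\subsection{Level set trees}
Consider a connected, locally finite graph whose sites $v$ carry distinct {\it labels} $U_v\in(0,1)$. A site is {\it $p$-open} if $U_v\le p$, and {\it $p$-closed} otherwise. A {\it component} at level $p$ is a connected component of the set of $p$-open sites. Two components, at the same level or at different levels, are either nested, or disjoint and not adjacent.

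A {\it cluster} is a finite component at some level. Thus a finite connected set $K$ is a cluster exactly when all its labels are smaller than all the labels on the set $\partial K$ of its outside neighbors. The {\it top} of $K$ is its site with the largest label. This label $t(K)$ is the level at which $K$ is formed. The {\it children} of $K$ are the connected pieces left after removing the top; they are clusters. On a finite graph this makes the set of all clusters a rooted tree, the {\it level set tree}. Its leaves are the local minima of $U$. Vertices with one child have no effect on the quantities below.

\subsection{The Horton-Strahler orders}
A cluster without children has {\it order} $1$. If the largest order among the children of $K$ is $k$, then $K$ has order $k$ when one child attains this value, and order $k+1$ when at least two do. A {\it branch} is a maximal chain of nested clusters of the same order. We call the smallest cluster of a branch of order $k$ a {\it $k$-seed}. Distinct $k$-seeds are disjoint, every cluster of order at least $k$ contains a $k$-seed, and a $(k+1)$-seed has at least two children of order $k$.

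A {\it binary family of depth $h$} consists of clusters $K_u$, indexed by the binary words $u$ of length $|u|\le h$, such that $K_{u0}$ and $K_{u1}$ are disjoint subsets of $K_u$. A site is a {\it $d$-merge} if it is the top of a cluster that has two children of diameter at least $d$. The following facts are immediate from the definitions.

\begin{itemize}
\item[(B1)] A cluster has order at least $k+h$ if and only if it contains a binary family of depth $h$ whose members all have order at least $k$.
\item[(B2)] If $K_{u0}$ and $K_{u1}$ have diameter at least $d$, then the top of the smallest cluster containing both is a $d$-merge, and it lies in $K_u\setminus(K_{u0}\cup K_{u1})$. Hence a binary family of depth $h$ whose members have diameter at least $d$ contains $2^h-1$ distinct $d$-merges.
\end{itemize}

\subsection{Horton self-similarity}
The next definition follows \cite{KZ}, except that we normalize by the number of sites and not by the number of leaves.

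\begin{Def}
Consider a sequence of random level set trees on growing finite graphs. Suppose that, for each $k$, the number of branches of order $k$ per site converges in probability to a constant $\cN_k$. These constants are the {\it asymptotic Horton ratios}. The {\it root-Horton law} holds, with {\it Horton exponent} $R\in(0,\infty)$, if $\cN_k^{-1/k}\to R$.
\end{Def}

\section{Percolation on the triangular lattice}\label{perc}

\subsection{The percolation tree}
We realize the triangular lattice on $\Z^2$, joining $x$ to $x\pm(1,0)$, $x\pm(0,1)$ and $x\pm(1,-1)$. Distances and diameters refer to the maximum norm. The set of sites within distance $r$ of $x$ is $B(x,r)$, and $B(r)=B(0,r)$. The labels are independent and uniform on $(0,1)$. Any other atomless distribution gives the same combinatorial tree. We write $\cT_n$ for the level set tree on the torus $\Z^2/n\Z^2$. Unless the torus is mentioned, we work in the plane.

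The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless a subscript indicates otherwise, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Near-critical estimates}
The critical level is $1/2$. Let $\pi_1(r,s)$ and $\pi_4(r,s)$ be the probabilities at this level that $B(s)\setminus B(r)$ is crossed by one open arm and by four alternating arms, respectively. They equal $1$ if $r\ge s$, and $\pi_j(s)=\pi_j(0,s)$. Let
\[
\Delta(s)\asymp\frac1{s^2\pi_4(s)},\qquad s\ge1,
\]
be the width of the critical window used in \cite{GPS18a}. By the ratio limit theorem of \cite{GPS13} it is regularly varying with index $-3/4$. Replacing it by an asymptotically equivalent function, we take it nonincreasing with values in $(0,1/4]$. Put
\[
q(s)=\tfrac12-\Delta(s).
\]

We use the Harris and BK inequalities and the four results below. The first three are Kesten's estimates \cite{Kesten}, in the form given in \cite{Nolin}, together with the exponents found in \cite{LSW,SW}. In (P1) and (P2) we assume that $\Lambda\ge1$ and $|p-1/2|\le\Lambda\Delta(s)$.

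\begin{itemize}
\item[(P1)] A rectangle with sides at most $\Lambda s$ and aspect ratio at most $\Lambda$ has a $p$-open crossing in a given direction with probability at least $c_\Lambda$. The same holds for $p$-closed crossings.

\item[(P2)] For radii at most $\Lambda s$, the one-arm and four-arm probabilities at level $p$ are within a factor $C_\Lambda$ of $\pi_1$ and $\pi_4$. For $r\le r'\le r''$ one has $\pi_j(r,r')\pi_j(r',r'')\asymp\pi_j(r,r'')$. As $r'/r\to\infty$, uniformly in $r\ge1$,
\[
\pi_1(r,r')=(r/r')^{5/48+o(1)},\qquad \pi_4(r,r')=(r/r')^{5/4+o(1)}.
\]
For $1\le r<r'\le\Lambda s$, the probability at level $p$ that $B(r')\setminus B(r)$ is crossed by six disjoint arms, some open and some closed, is at most $C_\Lambda(r/r')^{5/2}$.

\item[(P3)] For $n\ge d\ge1$, the probability that a $q(s)$-open path of diameter at least $d$ meets $B(n)$ is at most $C(n/d)^2e^{-cd/s}$. The same holds for $(1-q(s))$-closed paths.

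\item[(P4)] A {\it quad} is a closed polygonal Jordan domain with two disjoint marked boundary arcs. It is {\it crossed} if an open path inside it joins these arcs. For any quads $Q_1,\dots,Q_m$ and reals $\lambda_1,\dots,\lambda_m$, the joint law of the events
\[
\{rQ_i\text{ is crossed at level }\tfrac12+\lambda_i\Delta(r)\},\qquad 1\le i\le m,
\]
converges as $r\to\infty$.
\end{itemize}

Statement (P4) is the finite-dimensional form of the convergence of the near-critical ensemble \cite[Theorem~1.5 and Sect.~9]{GPS18a} in the quad-crossing space of \cite{SS}. It is used only in Lemma~\ref{limit}.

\section{Statement of results}\label{results}

Let $f_k(r)$ be the probability that $B(r)$ contains a cluster of order at least $k$. The {\it scale of order $k$} and its inverse function are
\[
s_k=\min\{r\in\mathbb N:\ f_k(r)\ge1/2\},\qquad a(r)=\max\{k:\ s_k\le r\}\quad(r\ge s_1).
\]
Our main result is the root-Horton law for the percolation tree. It holds uniformly in the order from which one starts.

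\begin{thm}\label{main}
The trees $\cT_n$ have asymptotic Horton ratios $\cN_k$. There is a constant $R$, with $2^{96/91}\le R<\infty$, such that
\[
\lim_{j\to\infty}\ \sup_{k\ge1}\left|\left(\frac{\cN_k}{\cN_{k+j}}\right)^{1/j}-R\right|=0 .
\]
In particular, $\cN_k^{-1/k}\to R$. Moreover, $\cN_k\asymp s_k^{-2}$ and $2\le\cN_k/\cN_{k+1}\le C$ for all $k$.
\end{thm}

A {\it typical $k$-seed} is the cluster with top $0$, conditioned on the event that $0$ is the top of a $k$-seed. Let $N_i(K)$ be the number of $i$-seeds in $K$, that is, the number of branches of order $i$ in the merger history of $K$.

\begin{thm}\label{typical}
Let $K$ be a typical $k$-seed. The laws of the ratios
\[
\frac{\diam K}{s_k},\qquad\frac{|t(K)-1/2|}{\Delta(s_k)},\qquad\frac{|K|}{s_k^2\,\pi_1(s_k)},\qquad\frac{N_i(K)}{(s_k/s_i)^2\,\pi_1(s_i,s_k)}
\]
form a tight family on $(0,\infty)$ as $k\ge2$ and $1\le i\le k$ vary.
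\end{thm}

Together with (P2), the two theorems give Horton laws for individual clusters.

\begin{cor}\label{laws}
For a typical $k$-seed $K$, in probability as $k\to\infty$,
\[
(\diam K)^{1/k}\to R^{1/2},\qquad |K|^{1/k}\to R^{91/96},\qquad |t(K)-1/2|^{1/k}\to R^{-3/8}.
\]
Also $N_{k-j}(K)^{1/j}\to R^{91/96}$ in probability as $j\to\infty$, uniformly in $k>j$.
\end{cor}

Thus the Horton exponent within one large cluster is strictly smaller than that of the whole tree. The last result concerns the order $\Omega_n$ of the root of $\cT_n$.

\begin{thm}\label{torus}
The sequence $\Omega_n-a(n)$ is tight, and $a(n)\sim2\log_Rn$.
\end{thm}

\section{Counting mergers and branches}\label{counting}

\subsection{Existence of the Horton ratios}

\begin{lem}\label{ratios}
The asymptotic Horton ratios exist and equal
\[
\cN_k=P(0\text{ is the top of a $k$-seed}).
\]
They satisfy $0<\cN_{k+1}\le\cN_k/2$.
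\end{lem}

\begin{proof}
Whether a site is the top of a $k$-seed of diameter less than $r$ depends on the labels within distance $r+1$. The number of such sites on the torus therefore obeys the weak law of large numbers. The other $k$-seeds are disjoint and have at least $r$ sites each, so there are at most $n^2/r$ of them. Let $n\to\infty$ and then $r\to\infty$. A segment of $2^k-1$ sites is a $k$-seed for a suitable ordering of the labels on and around it, so $\cN_k>0$. Finally, each $(k+1)$-seed contains two $k$-seeds.
\end{proof}

It follows, by independence in distant boxes, that $s_k$ is finite. The sequence $s_k\ge1$ is nondecreasing, and it tends to infinity because a cluster of order $k$ has at least $2^{k-1}$ sites.

\subsection{Mergers of large clusters}
Let $F_p(r)$ be the event that four alternating arms at level $p$ cross $B(r)\setminus\{0\}$. It does not depend on $U_0$. If $0$ is a $d$-merge with label $p$, then $F_p(d/2)$ occurs: the two children provide open arms that are not connected to each other, so closed arms separate them. We claim that
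\begin{equation}\label{integral}
\int_0^1P(F_p(r))\,dp\le Cr^{-2}.
\end{equation}
We may assume $r\ge8$. Let $m\le r/4$ be a power of two and let $\Delta(2m)<|p-1/2|\le\Delta(m)$. Using (P2) inside $B(m)$ and (P3) outside it, we get $P(F_p(r))\le C\pi_4(m)e^{-cr/m}$. These $p$ contribute at most $Cm^{-2}e^{-cr/m}$, and the sum over $m$ is at most $Cr^{-2}$. The remaining $p$ close to $1/2$ contribute at most $C\Delta(r)\pi_4(r)$, and those with $|p-1/2|>\Delta(1)$ at most $Ce^{-cr}$. This proves \eqref{integral}.

\begin{lem}\label{merges}
Let $d,s,L,\Lambda\ge1$ and $\theta>0$.
\begin{itemize}
\item[(a)] $P(0\text{ is a $d$-merge})\le Cd^{-2}$.
\item[(b)] If the interval $I$ lies within $\Lambda\Delta(d)$ of $1/2$, then
\[
P(0\text{ is a $d$-merge},\ U_0\in I)\le C_\Lambda|I|\,\pi_4(d).
\]
\item[(c)] $P(0\text{ is a $d$-merge},\ |U_0-1/2|\ge\Delta(s))\le Cd^{-2}e^{-cd/s}$.
\item[(d)] The probability that $B(Ld)$ contains two $d$-merges whose labels are within $\Delta(d)$ of $1/2$ and within $\theta\Delta(d)$ of each other is at most $C\theta L^4$.
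\end{itemize}
\end{lem}

\begin{proof}
Condition on $U_0=p$. Part (a) follows from \eqref{integral}, and part (b) from (P2). For (c), apply \eqref{integral} to $F_p(d/4)$ and (P3) to the independent arms in $B(d/2)\setminus B(d/4)$.

For (d), fix sites $v,w$ at distance $m\le d/8$ and condition on their labels. If both are $d$-merges, there are four arms from each of them to distance $m/3$, and four arms around $v$ from distance $2m$ to distance $d/2$. These events involve disjoint sets of sites. By (P2) their joint probability is at most $C\pi_4(m)^2\pi_4(m,d)\le C\pi_4(m)\pi_4(d)$. For $m>d/8$ we similarly get $C\pi_4(d)^2$. Also by (P2), $\sum_{w\in B(d)}\pi_4(|w|)\le Cd^2\pi_4(d)$. The admissible pairs of labels have measure at most $4\theta\Delta(d)^2$. The total is at most $C\theta L^4\big(\Delta(d)d^2\pi_4(d)\big)^2\le C\theta L^4$.
\end{proof}

\subsection{Disjoint clusters}
Disjoint clusters may share boundary sites, so they need not occur disjointly in the sense of the BK inequality. Planarity removes this obstacle.

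\begin{lem}\label{bkr}
Consider a property of a cluster $K$ that is determined by $K$ and the labels on $K$. Let $X$ be the largest number of disjoint clusters with this property contained in a given finite set, and let $f=P(X\ge1)$. Then
\[
P(X\ge m)\le f^{\lceil m/4\rceil}.
\]
In particular, $EX\le8f$ if $f\le1/2$.
\end{lem}

\begin{proof}
Let $K_1,\dots,K_m$ be disjoint clusters; no two of them are adjacent. Join $i$ and $j$ if $\partial K_i\cap\partial K_j\ne\emptyset$. This graph is planar. Indeed, contract each $K_i$ to a point in the lattice. The neighbors of a site form a cycle of length six, so a site is adjacent to at most three of the $K_i$. Replacing each shared boundary site by an edge or a triangle gives a planar drawing.

By the four color theorem, there are $\lceil m/4\rceil$ indices for which the sets $K_i\cup\partial K_i$ are disjoint. If the clusters have the property, the labels on each of these sets certify the event $\{X\ge1\}$. Reimer's inequality \cite{Reimer} bounds the probability that several events have disjoint certificates by the product of their probabilities. It holds for arbitrary events and for continuous variables \cite{AGH}, and gives the claim. Summing over $m$ gives $EX\le4f/(1-f)$.
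\end{proof}

We record four consequences. First, for $r\ge1$ and $j\ge2$,
\begin{equation}\label{fk}
f_k(r)\le C(r/s_k)^2,\qquad f_{k+j}(r)\le f_k(r)^{2^{j-2}}.
\end{equation}
For the first bound we may assume $r\le s_k/10$. Then $B(s_k-1)$ contains $m\ge c(s_k/r)^2$ disjoint translates of $B(r+1)$, and $(1-f_k(r))^m\ge1-f_k(s_k-1)>1/2$. The second bound follows from (B1) and Lemma~\ref{bkr}.

Second, let $1\le d\le\min(n,s_k/4)$ and $j\ge2$. Every set of diameter less than $d$ that meets $B(n)$ lies in one of $C(n/d)^2$ translates of $B(2d)$. Hence
\begin{equation}\label{small}
P\big(\text{a cluster of order $\ge k+j$ and diameter $<d$ meets }B(n)\big)\le C(n/d)^2\,2^{-2^{j-2}}.
\end{equation}

Third, let $1\le d\le s_k/4$. Let $V(d)$ be the number of sites $v\in B(d)$ with four alternating arms at level $U_v$ to distance $d/2$. Let $X_k(d)$ be the largest number of disjoint clusters of order at least $k$ in $B(3d)$. Both are determined by the labels in $B(4d)$. If the top of a $(k+1)$-seed is not a $d$-merge, the seed has a child of order $k$ and diameter less than $d$. So at most $X_k(d)$ such seeds have their top in $B(d)$. By \eqref{integral} and Lemma~\ref{bkr},
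\begin{equation}\label{local}
\begin{gathered}
\#\{(k+1)\text{-seeds with top in }B(d)\}\le V(d)+X_k(d),\\
EV(d)\le C,\qquad EX_k(d)\le8f_k(3d).
\end{gathered}
\end{equation}

Fourth,
\begin{equation}\label{Nk}
\cN_k\ge cs_k^{-2},\qquad \cN_{k+1}\le Cs_k^{-2}.
\end{equation}
The first bound holds because $\cN_k|B(s_k)|\ge f_k(s_k)\ge1/2$. The second is \eqref{local} with $d=s_k/4$, and it is trivial if $s_k<4$.

\section{The spatial scale of an order}\label{scale}

By \eqref{small}, clusters much smaller than $s_k$ rarely have order much above $k$. This section proves a converse: components much larger than $s_k$ almost always contain clusters of order $k$.

\subsection{Patterns in large components}
We need a near-critical pattern theorem in which the pattern can have any size and can depend on the labels in an arbitrary way. For patterns of fixed size at a fixed density, results of this type are in \cite{Madras,HK}.

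\begin{Def}
Let $s\ge1$ be an integer. A {\it pattern of scale $s$} is a random set $Z\subset B(s)$, possibly empty, that is determined by the labels in $B(2s)$. Its {\it strength at level $q$} is the probability that a $q$-open path joins $Z$ to the complement of $B(5s)$. For $x\in s\Z^2$, let $Z_x\subset B(x,s)$ be the set obtained by applying the same rule around $x$. A set of sites {\it captures} the pattern if it meets $Z_x$ and $Z_y$ for some $x,y$ with $|x-y|\ge20s$.
\end{Def}

Suppose that a pattern has strength at least $\epsilon$ at a level $q\ge q(s)$. Let $T_x$ be the event that $B(x,5s)\setminus B(x,3s)$ contains a $q$-open circuit around $x$ which is joined to $Z_x$ by a $q$-open path in $B(x,5s)$. Given the labels in $B(x,2s)$, the existence of the circuit and of a $q$-open path from $Z_x$ to the complement of $B(x,5s)$ are decreasing events in the other labels. The circuit is independent of the conditioning. So (P1) and the Harris inequality give
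\begin{equation}\label{trap}
P(T_x)\ge c\epsilon .
\end{equation}

\begin{lem}\label{capture}
Let a pattern of scale $s$ have strength at least $\epsilon$ at a level $q\ge q(s)$.
\begin{itemize}
\item[(a)] Let $p\ge q$ and $n\ge d\ge1$. Outside an event of probability $C(n/d)^2e^{-c\epsilon d/s}$, every $p$-open path of diameter at least $d$ that meets $B(n)$ lies in a component at level $p$ whose intersection with $B(n+d)$ captures the pattern.
\item[(b)] Let $q=q(s)$ and $d'\ge d\ge1$. Consider the event that $0$ is a $d$-merge, the cluster $K$ with top $0$ has diameter at least $d'$, and either $t(K)<q$ or $K$ does not capture the pattern. Its probability is at most $Cd^{-2}e^{-c\epsilon d'/s}$.
\end{itemize}
\end{lem}

The proof is in Appendix~\ref{AA}.

The {\it pattern of order $k$} and scale $s$ is the union of the clusters of order at least $k$ contained in $B(s)$. Let $\phi_k(s,q)$ be its strength at level $q$. A component that captures this pattern meets two disjoint clusters of order at least $k$, and therefore contains both. If the component is finite, its order is at least $k+1$.

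By (P1) there is $\epsilon_0>0$ such that, for every integer $s\ge1$, a $q(s)$-open path joins $B(s/4)$ to the complement of $B(5s)$ with probability at least $2\epsilon_0$.

\begin{lem}\label{growth}
For each $\epsilon\in(0,1]$ there is an integer $M(\epsilon)\ge2$ such that, for all $k,s$ and all integers $M\ge M(\epsilon)$,
\[
\phi_k\big(s,q(Ms)\big)\ge\epsilon\quad\text{implies}\quad\phi_{k+1}\big(M^2s,q(M^2s)\big)\ge\epsilon_0 .
\]
\end{lem}

\begin{proof}
Put $s'=Ms$ and $s''=M^2s$. Let $Z'$ be the union of the $q(s')$-open paths in $B(s')$ of diameter at least $s'/2$. This is a pattern of scale $s'$ with strength at least $2\epsilon_0$ at level $q(s')$. With probability at least $2\epsilon_0$, a $q(s'')$-open path $\Gamma$ joins $B(s''/4)$ to the complement of $B(5s'')$. Outside an event of probability $CM^2e^{-c\epsilon M}$ the following statements then hold.

By Lemma~\ref{capture}(a) for $Z'$, with $n=d=s''/4$, the path $\Gamma$ is connected at level $q(s'')$ to a $q(s')$-open path $\gamma$ that has diameter at least $s'/2$ and meets $B(s''/2)$. By (P3), the component $K$ of $\gamma$ at level $q(s')$ is contained in $B(s'')$. By Lemma~\ref{capture}(a) with $p=q=q(s')$, $d=s'/2$ and $n=s''$, this component captures the pattern of order $k$ and scale $s$.

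Thus $K\subset B(s'')$ has order at least $k+1$ and is joined at level $q(s'')$ to the complement of $B(5s'')$. It remains to take $M$ large.
\end{proof}

Define a second sequence of scales by
\[
\sigma_k=\min\{s:\ \phi_k(s,q(s))\ge\epsilon_0\}.
\]
It is nondecreasing, and it is finite by Lemma~\ref{growth} because $\phi_1(1,q(1))>0$. Put $A=M(\epsilon_0)^2$. Since $\phi_k\le f_k$, Lemma~\ref{growth} and \eqref{fk} give
\begin{equation}\label{sigma}
\sigma_{k+1}\le A\sigma_k,\qquad s_k\le C\sigma_k .
\end{equation}

\subsection{Equivalence of the two scales}
The scale $s_k$ takes account of clusters formed at all levels, while $\sigma_k$ sees only subcritical ones. We must exclude the possibility that high orders are produced mainly inside the critical window. The next lemma shows that the mergers in one window add very little to the order.

\begin{lem}\label{window}
Let $\Lambda\ge1$, $0<\delta<1/100$ and $s\ge1/\delta$. Call a cluster $K$ admissible if $\diam K\ge\delta s$ and $|t(K)-1/2|\le\Lambda\Delta(s)$. With probability at least $0.99$, every binary family of admissible clusters in $B(s)$ has depth less than $C_\Lambda\log\log(1/\delta)$.
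\end{lem}

The proof is in Appendix~\ref{AB}.

\begin{prop}\label{equiv}
We have $\sigma_k\asymp s_k$. Consequently,
\begin{equation}\label{regular}
s_{k+1}\le Cs_k,\qquad\cN_k\asymp s_k^{-2},\qquad s_{k+j}\ge c\,2^{j/2}s_k .
\end{equation}
\end{prop}

\begin{proof}
Call $k$ a record if $\sigma_k/s_k\ge\sigma_i/s_i$ for all $i\le k$. By \eqref{sigma}, it suffices to bound $\sigma_k/s_k$ over all sufficiently large records. For a record $k$, \eqref{sigma} also gives
\begin{equation}\label{record}
s_{k-j}\ge s_k\,\sigma_{k-j}/\sigma_k\ge A^{-j}s_k,\qquad0\le j<k.
\end{equation}
Write $s=s_k$. With probability at least $1/2$ there is a cluster $K\subset B(s)$ of order at least $k$. We will discard five events of probability at most $0.01$ each. None of the constants chosen below depends on $k$.

\step{I} Put $\delta_J=A^{-2J}/4$. By \eqref{record}, $\delta_Js\le s_{k-2J}/4$. Hence, by \eqref{small}, there is $J_0$ such that for each $J\ge J_0$ and all large records $k$,
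\begin{equation}\label{notsmall}
\begin{split}
P\big(B(s)\text{ contains a cluster of order $\ge k-J$ and diameter}&<\delta_Js\big)\\
&\le CA^{4J}2^{-2^{J-2}}\le0.01 .
\end{split}
\end{equation}
Discard this event for $J=J_0$, so that $\diam K\ge\delta_{J_0}s$. The set $\partial K$ contains a $t(K)$-closed circuit around $K$. By (P3) and the regular variation of $\Delta$, there is $\Lambda\ge1$ such that, after discarding a second event, $t(K)\le1/2+\Lambda\Delta(s)$.

\step{II} Choose $J\ge J_0$ so large that $\delta=\delta_J<1/100$ and $J\ge C_\Lambda\log\log(1/\delta)$, with the constant of Lemma~\ref{window}. Discard the event in \eqref{notsmall} for this $J$, and the exceptional event of Lemma~\ref{window}. By (B1), $K$ contains a binary family of depth $J$ whose members have order at least $k-J$, and hence diameter at least $\delta s$. They cannot all be admissible. So one of them, say $K'$, has $t(K')<q(s)$.

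\step{III} By Lemma~\ref{merges}(a) there is $J'$ such that, after discarding a fifth event, $B(s)$ contains fewer than $2^{J'}-1$ sites that are $(\delta s/100)$-merges. Put $i=k-J-J'$. By (B1) and (B2), $K'$ contains a cluster $K''$ of order at least $i$ and diameter less than $\delta s/100$.

Let $s'=\lceil\delta s/20\rceil$. Then $K''\subset B(x,s')$ for some $x\in s'\Z^2\cap B(2s)$. The set $K'$ is connected and $q(s)$-open, and it is too large to lie in $B(x,5s')$. All this happens with probability at least $0.45$, and there are at most $C\delta^{-2}$ choices of $x$. Therefore $\phi_i(s',q(s))\ge\epsilon$ with $\epsilon=c\delta^2$.

\step{IV} Take an integer $M\ge\max(M(\epsilon),20/\delta)$. Then $q(Ms')\ge q(s)$, so Lemma~\ref{growth} gives $\sigma_{i+1}\le M^2s'\le M^2s$. By \eqref{sigma}, $\sigma_k\le A^{J+J'}M^2s_k$.

\medskip
This proves $\sigma_k\asymp s_k$. The three statements in \eqref{regular} now follow in turn from \eqref{sigma}, \eqref{Nk} and Lemma~\ref{ratios}.
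\end{proof}

In terms of the inverse function, \eqref{regular} gives, for $r\ge s_1$ and $M\ge1$,
\begin{equation}\label{abounds}
c\log M-C\le a(Mr)-a(r)\le C\log M+C,\qquad |a(s_k)-k|\le C .
\end{equation}

\section{The root-Horton self-similarity}\label{existence}

We show that the number of orders gained between the scales $r$ and $Lr$ is determined by the scaling limit, up to an error $O(\log\log L)$. In this section $L$ and $r$ are large powers of two, and $r\to\infty$ with $L$ fixed.

\subsection{A macroscopic description of binary families}
Call a point $x\in r\Z^2$ {\it anchored} if five rectangles have $q(r)$-open crossings in the long direction: the four rectangles of size $r\times r/4$ along the sides of the square $x+[-r/2,r/2]^2$, and the central rectangle $x+[-r/2,r/2]\times[-r/16,r/16]$. The {\it anchor} $Z_x$ is then the union of all such crossings. If $x$ is not anchored, put $Z_x=\emptyset$. By (P1) and the Harris inequality, this is a pattern of scale $r$ with strength at least $c$ at level $q(r)$.

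An anchor is connected, meets $B(x,r/16)$, and contains a circuit in $B(x,r/2)$ around $B(x,r/5)$. So for distinct anchored points $x,y$, at any level $p\ge q(r)$,
\begin{equation}\label{slack}
Z_x\leftrightarrow Z_y\iff B(x,r/16)\leftrightarrow B(y,r/16)\iff B(x,r/5)\leftrightarrow B(y,r/5),
\end{equation}
where $\leftrightarrow$ denotes connection by a $p$-open path.

Put $\theta=L^{-5}$. The {\it grid levels} are the numbers $1/2+i\theta\Delta(r)$ with $i\in\Z$ and $|i|\le1/\theta$. For $h\ge1$, let $E_h(r)$ be the event that there are anchored points $x_w\in B(2Lr)$, indexed by $w\in\{0,1\}^h$, with the following property. For every word $u$ with $1\le|u|\le h$, some component $D_u$ at a grid level contains $Z_{x_w}$ exactly for those $w$ that begin with $u$. Let $E_0(r)$ be the sure event.

Connections between boxes can be expressed through quads. This is a version of the measurability of arm events in \cite[Lemma~2.9]{GPS13} and \cite[Sect.~2.2]{GPS18b}. Appendix~\ref{AC} proves it in the form needed here.

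\begin{lem}\label{quads}
Let $x,y\in\Z^2$ be distinct and let $\zeta>0$. There is a finite family $\cQ$ of quads, each with one marked arc within distance $1/8$ of $x$ and the other within distance $1/8$ of $y$, such that for all large $r$ and all $|p-1/2|\le\Delta(r)$, at level $p$,
\[
P\big(B(rx,r/16)\leftrightarrow B(ry,r/16),\text{ but no $rQ$ with $Q\in\cQ$ is crossed}\big)\le\zeta .
\]
\end{lem}

\begin{lem}\label{limit}
For fixed $L$ and $h$, the probability $P(E_h(r))$ converges as $r\to\infty$.
\end{lem}

\begin{proof}
The event $E_h(r)$ is a fixed function of finitely many indicators. They record which points are anchored, and which pairs of anchors are connected at each grid level. Being anchored is a function of five crossing events. By \eqref{slack} and Lemma~\ref{quads}, outside an event of probability $\zeta$, two anchors are connected if and only if a quad of the corresponding family is crossed. Thus $E_h(r)$ agrees with a fixed function of finitely many crossing events, up to an error whose probability is arbitrarily small uniformly in large $r$. Apply (P4).
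\end{proof}

The points $x_w$ are distinct, so $E_h(r)$ is empty if $2^h>(4L+1)^2$. We can therefore define
\[
b(L)=\max\Big\{h\ge0:\ \lim_{r\to\infty}P(E_h(r))\ge1/4\Big\}.
\]

\begin{prop}\label{increment}
If $L$ is large enough, then for all sufficiently large $r$,
\[
|a(Lr)-a(r)-b(L)|\le C\log\log L .
\]
\end{prop}

\begin{proof}
Put $\ell=(\log L)^2$. Note that $CL^2e^{-c\ell}\to0$ and $C\theta L^4\to0$ as $L\to\infty$.

\step{I} We first bound $b(L)$ from below. Let
\[
d=\ell r,\qquad i=a(4d)+1,\qquad j=\lceil\log_2\ell\rceil+2,\qquad h=a(Lr)-i-j-1 .
\]
By \eqref{abounds}, $h\ge a(Lr)-a(r)-C\log\log L$, and $h$ is bounded as $r\to\infty$. We claim that $P(E_h(r))\ge1/3$ whenever $h\ge1$. By Lemma~\ref{limit} this gives $h\le b(L)$ for all large $r$.

With probability at least $1/2$, the box $B(Lr)$ contains a cluster of order at least $a(Lr)$. By (B1) it then contains a binary family $(K_u)$ of depth $h+1$ whose members have order at least $i+j$. For $|u|=h,h-1,\dots,0$ in turn, replace $K_u$ by the smallest cluster containing $K_{u0}\cup K_{u1}$. Outside an event of probability $CL^2e^{-c\ell}+C\theta L^4$, the following hold.
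\begin{itemize}
\item[(i)] All members have diameter at least $d$, by \eqref{small}. So for $|u|\le h$ the top of $K_u$ is a $d$-merge, and in particular an $r$-merge.
\item[(ii)] For $|u|\le h$ the levels $t(K_u)$ are within $\Delta(r)$ of $1/2$, and they differ pairwise by more than $\theta\Delta(r)$. This is Lemma~\ref{merges}(c), summed over $B(Lr)$, and Lemma~\ref{merges}(d) for $r$-merges.
\item[(iii)] Each $K_w$ with $|w|=h$ meets an anchor $Z_{x_w}$. This is Lemma~\ref{capture}(b) with $d'=d$, summed over $B(Lr)$. Since $t(K_w)\ge q(r)$, the anchor is contained in $K_w$.
\end{itemize}
Let $1\le|u|\le h$, and let $u^-$ be $u$ without its last letter. By (ii) there is a grid level in $[t(K_u),t(K_{u^-}))$. The component $D_u$ that contains $K_u$ at this level is a proper subset of $K_{u^-}$. By the minimality of $K_{u^-}$, it is disjoint from the sibling of $K_u$. So it contains exactly the required anchors, and $E_h(r)$ occurs.

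\step{II} For the opposite bound we may assume that $h=b(L)\ge1$. Then $P(E_h(r))\ge1/5$ for large $r$. On this event, neither of $D_{u0}$ and $D_{u1}$ contains the other, so they are disjoint. For $u$ nonempty, both are contained in $D_u$.

By (P1) at level $1/2$, there is an absolute constant $M$ such that, with probability at least $0.99$, the annulus $B(MLr)\setminus B(3Lr)$ contains both a $1/2$-open and a $1/2$-closed circuit. A component that crosses this annulus meets both circuits. Its level then exceeds $1/2$, so it contains the open circuit. Hence at most one of $D_0,D_1$ crosses the annulus, and the other is a cluster in $B(MLr)$.

Let $k=a(r/\ell)$. By Proposition~\ref{equiv}, $\sigma_k\le Cr/\ell\le r$. Apply Lemma~\ref{capture}(a) to the pattern of order $k$ and scale $\sigma_k$, with $p=q(r)$, $d=r/2$ and $n=3Lr$. Outside an event of probability $CL^2e^{-c\ell}$, every $D_w$ with $|w|=h$ contains a cluster of order at least $k$. By (B1), $f_{k+h-1}(MLr)\ge1/10$. By \eqref{fk}, $s_{k+h-1}\le CLr$. Therefore, by \eqref{abounds},
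\[
h\le a(CLr)-a(r/\ell)+1\le a(Lr)-a(r)+C\log\log L .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\eta>0$. Choose $L$ so large that the error in Proposition~\ref{increment} is at most $\eta\log L$, and put $\beta=b(L)/\log L$. Sum the estimate of the proposition along a geometric progression of ratio $L$, and use \eqref{abounds} at its two ends. This gives, for all real $r'\ge r\ge s_1$,
\begin{equation}\label{almost}
\big|a(r')-a(r)-\beta\log(r'/r)\big|\le\eta\log(r'/r)+C_\eta .
\end{equation}
In particular, the upper and lower limits of $a(r)/\log r$ are both within $\eta$ of $\beta$. Since $\eta$ is arbitrary, the limits
\begin{equation}\label{kappa}
\kappa=\lim_{r\to\infty}\frac{a(r)}{\log r}=\lim_{L\to\infty}\frac{b(L)}{\log L}
\end{equation}
exist and agree, and $0<\kappa<\infty$ by \eqref{abounds}.

Take $r=s_k$ and $r'=s_{k+j}$ in \eqref{almost}. Using $|\beta-\kappa|\le\eta$, \eqref{regular} and \eqref{abounds}, we obtain
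\[
\big|j-\kappa\log(s_{k+j}/s_k)\big|\le C\eta j+C_\eta\qquad\text{for all }k,j\ge1 .
\]
Thus $(s_{k+j}/s_k)^{1/j}\to e^{1/\kappa}$ uniformly in $k$. Since $\cN_k\asymp s_k^{-2}$, the convergence in the theorem holds with $R=e^{2/\kappa}$. The bounds on $\cN_k/\cN_{k+1}$ follow from Lemma~\ref{ratios} and \eqref{regular}.

Finally, a $k$-seed has at least $2^{k-1}$ sites, so Corollary~\ref{laws} gives $R^{91/96}\ge2$. This bound is not used in the proof of Theorem~\ref{typical} or of the corollary. \qed

\section{Individual clusters and the tree on a torus}\label{geometry}

\subsection{Proof of Theorem \ref{typical}}
For fixed $k\ge2$ the ratios are almost surely positive and finite, so we may assume that $k$ is large. Let $H_k$ be the event that $0$ is the top of a $k$-seed $K$. Since $P(H_k)\asymp s_k^{-2}$, we may discard events whose probability is a small multiple of $s_k^{-2}$.

\step{I} Let $d=s_k/M$ with $M$ large. By the argument leading to \eqref{local}, and by \eqref{fk} and \eqref{regular},
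\[
P(H_k,\ 0\text{ is not a $d$-merge})\le Cd^{-2}f_{k-1}(3d)\le Cd^{-2}f_{k-4}(3d)^2\le CM^{-2}s_k^{-2}.
\]
Fix $M$, and assume from now on that $0$ is a $d$-merge. In particular, $\diam K\ge d$.

\step{II} Let $M'$ be much larger than $M$. By Lemma~\ref{merges}(b) and (c), outside an event of probability $Cd^{-2}(1/M'+e^{-cM'/M})$,
\[
\Delta(s_k)/M'\le|t(K)-1/2|\le\Delta(s_k/M').
\]
A cluster of order $k$ cannot capture the pattern of order $k$ and scale $\sigma_k$. So Lemma~\ref{capture}(b) gives $\diam K<M's_k$ outside an event of probability $Cd^{-2}e^{-cM'}$. This settles the first two ratios. Call a $k$-seed {\it good} if it satisfies the bounds on diameter and level obtained so far.

\step{III} Put $p=1/2+\Delta(s_k/M')$. Every site of a good seed has a $p$-open arm to distance $d/2$. Since $k$-seeds are disjoint, translation invariance and (P2) give
\[
E\big[|K|;\ H_k,\ K\text{ good}\big]=P(0\text{ lies in a good $k$-seed})\le C_{M,M'}\,\pi_1(s_k).
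\]
In the same way, $E[N_i(K);\,H_k,\,K\text{ good}]$ is at most the probability that $0$ is the top of an $i$-seed and has such an arm. Suppose that $i\ge2$ and $d_i=s_{i-1}/4\ge1$, and average this probability over the sites of $B(d_i)$. By \eqref{local}, the number of $i$-seeds with top in $B(d_i)$ is bounded by a variable that has bounded mean and is determined by the labels in $B(4d_i)$. The arm gives an independent crossing from radius $4d_i$ to radius $d/2-d_i$, if this annulus is nonempty. Hence
\[
E\big[N_i(K);\ H_k,\ K\text{ good}\big]\le C_{M,M'}\,s_i^{-2}\,\pi_1(s_i,s_k).
\]
For the finitely many remaining $i$ this follows from $N_i(K)\le|K|$. Dividing by $P(H_k)$ and using Markov's inequality gives the upper bounds for the last two ratios.

\step{IV} Since $|K|\ge N_1(K)$, it remains to bound $N_i(K)$ from below. Let $s=\lfloor s_k/M'\rfloor$ and $\sigma=\sigma_i$. If $s\le100\sigma$, the bound $N_i(K)\ge1$ suffices. Otherwise put $\mu=(s/\sigma)^2\pi_1(\sigma,s)$. For $x\in20\sigma\Z^2\cap B(s/4)$, let $G_x$ be the intersection of three events at level $q(s)$:
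\begin{itemize}
\item[(i)] the event $T_x$ for the pattern of order $i$ and scale $\sigma$;
\item[(ii)] an open path joins $B(x,3\sigma)$ to the complement of $B(5s)$;
\item[(iii)] there is an open circuit around the annulus $B(s)\setminus B(s/2)$.
\end{itemize}
Condition on the labels in $B(x,2\sigma)$, which do not affect (ii) and (iii). The Harris inequality, \eqref{trap}, (P1) and (P2) give $P(G_x)\ge c\pi_1(\sigma,s)$. The arms in (ii) give, with $m=|x-y|$,
\[
P(G_x\cap G_y)\le C\pi_1(\sigma,m)^2\pi_1(\max(m,\sigma),s)\le C\pi_1(\sigma,m)\pi_1(\sigma,s).
\]
So the number of events $G_x$ that occur has mean at least $c\mu$ and, by (P2), second moment at most $C\mu^2$. By the Paley-Zygmund inequality it is at least $c_1\mu$ with probability at least $c$, for an absolute constant $c_1>0$. The corresponding clusters of order at least $i$ are disjoint. They are all connected inside $B(s)$ to one circuit as in (iii), and from there to the complement of $B(5s)$.

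Let $Z$ be the union of the connected $q(s)$-open subsets of $B(s)$ that contain at least $c_1\mu$ disjoint clusters of order at least $i$. We have shown that this pattern has strength at least $c$ at level $q(s)$. By Lemma~\ref{capture}(b) with $d'=d$, outside an event of probability $Cd^{-2}e^{-cM'/M}$, we have $t(K)\ge q(s)$ and $K$ captures $Z$. Then
\[
N_i(K)\ge c_1\mu\ge c_{M'}(s_k/s_i)^2\pi_1(s_i,s_k).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{torus}}
Let $j$ be a large integer and let $n$ be large. For $k=a(n)-j$, by \eqref{regular}, the torus contains at least $c2^j$ disjoint translates of $B(s_k+1)$. Hence $P(\Omega_n<a(n)-j)\le2^{-c2^j}$.

Now let $k=a(n)+1$ and $d=n/100$. The proofs of \eqref{small} and Lemma~\ref{merges}(a) use only boxes of radius at most $2d+1$, so they apply on the torus. Outside an event of probability $C2^{-2^{j-2}}$, every cluster of order at least $k+j$ has diameter at least $d$. If in addition $\Omega_n\ge k+2j$, then by (B1) and (B2) there are $2^j-1$ sites that are $d$-merges. The expected number of such sites is at most $C$. Therefore $P(\Omega_n>a(n)+2j)\le C2^{-j}$. The asymptotics of $a(n)$ is \eqref{kappa}. \qed

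\section{Discussion}\label{discussion}

Theorem~\ref{main} carries the root-Horton law for white noise \cite{KZ} from the line to the plane. Together with Corollary~\ref{laws}, it confirms on the triangular lattice the geometric laws observed in \cite{ZWG05} and the relation between their exponents. If the mass ratio $4.2$ measured there on the square lattice is universal, then $R$ is about $4.5$.

By \eqref{kappa}, the exponent $R$ depends only on the near-critical scaling limit. One therefore expects the same value in every planar model with this limit. A natural candidate is Poisson-Voronoi percolation, for which convergence to the same limit is the subject of the recent preprint \cite{OAI}. We have not checked the other steps of the proof for that model.

It remains open whether $\cN_k/\cN_{k+1}$ converges, and whether the tree has the Tokunaga self-similarity of side branching predicted in \cite{GNT}. The error $\log\log L$ in Proposition~\ref{increment} is negligible for the root law but too large for these questions. We also do not know whether $R$ has a closed form. In dimensions three and higher the proof does not apply, since Lemmas~\ref{bkr} and \ref{capture} both use planarity.

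\appendix

\section{Proof of Lemma \ref{capture}}\label{AA}

\step{I} Let $S\ge100s$ be an integer and let $p\ge q$. Consider the rectangle $[S,2S]\times[-2S,2S]$. By a crossing we mean a self-avoiding $p$-open path in the rectangle that joins its two vertical sides and meets them only at its ends. List from bottom to top the $p$-open components of the rectangle that contain a crossing, and let $\gamma_i$ be the lowest crossing in the $i$-th one.

If $\gamma_{i+1}$ exists, the vertical sides are joined by $i$ disjoint open paths and by $i$ disjoint closed paths. One of the two types of sites has density at most $1/2$. So the BK inequality and (P1) give
\begin{equation}\label{number}
\sum_{i\ge1}P(\gamma_i\text{ exists})\le C,
\end{equation}
uniformly in $p$ and $S$.

\step{II} Fix a possible value $\gamma$ of $\gamma_i$. It splits the strip $[S,2S]\times\mathbb R$ in two. Let $D$ be the set of sites of the strip that lie on or below $\gamma$. The event $\{\gamma_i=\gamma\}$ is determined by the labels in $D$. Condition on it. Let $U'$ agree with $U$ outside $D$ and consist of new independent uniform labels on $D$. Then $U'$ is an independent uniform field.

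For each $x_1\in20s\Z$ with $[x_1-5s,x_1+5s]\subset(S,2S)$, let $x=(x_1,x_2)$ be the highest point of $s\Z^2$ such that $B(x,3s)$ meets $\gamma$. By maximality, $\gamma$ has no site in $[x_1-3s,x_1+3s]\times[x_2-2s,\infty)$. So $B(x,2s)$ is disjoint from $D$, and $Z_x$ is the same for $U$ and $U'$.

Suppose that $T_x$ occurs for $U'$. Its circuit meets $\gamma$, because $\gamma$ visits both $B(x,3s)$ and the complement of $B(x,5s)$. Follow the path from $Z_x$ to the circuit, and then the circuit, until the first site in $D$. This path stays in the strip, so that site lies on $\gamma$. At all earlier sites $U=U'\le q$. Thus, for the original labels, $Z_x$ is joined to $\gamma$ by a $p$-open path in $B(x,5s)$.

There are at least $S/(20s)-2$ points $x$. The corresponding events $T_x$ for $U'$ are independent. By \eqref{trap}, at least two of them occur outside an event of probability $Ce^{-c\epsilon S/s}$.

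\step{III} The symmetries $z\mapsto-z$ and $(z_1,z_2)\mapsto(z_2,z_1)$ of the lattice produce four such rectangles around $B(S)$, and the same argument applies to each. Let $Y_p(S)$ be the event that some crossing of one of them is not joined, by $p$-open paths within distance $8s$ of its rectangle, to two sets $Z_x,Z_y$ with $|x-y|\ge20s$ and with $x,y$ within distance $3s$ of the rectangle. This event is determined by the labels in $B(3S)\setminus B(S/2)$. Every crossing is connected inside its rectangle to some $\gamma_i$, so \eqref{number} and Step II give
\begin{equation}\label{barren}
P(Y_p(S))\le Ce^{-c\epsilon S/s}.
\end{equation}
Any $p$-open path from $B(S)$ to distance $2S$ from the origin contains a crossing of one of the four rectangles.

\step{IV} Part (a) is trivial if $d<500s$. Otherwise take $S=\lfloor d/5\rfloor$. A path of diameter at least $d$ through a site $v\in B(n)$ reaches distance $d/2$ from $v$. So it reaches distance $2S$ from a point $z\in S\Z^2$ nearest to $v$, and $B(z,3S)\subset B(n+d)$. Apply \eqref{barren} around each of the $C(n/d)^2$ possible points $z$.

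Part (b) follows from Lemma~\ref{merges}(a) if $d'<500s$. Otherwise take $S=\lfloor d'/5\rfloor$ and condition on $U_0=p$. The event in question implies $F_p(d/20)$, which depends on the labels in $B(S/2)$. If $p\ge q$, it also implies $Y_p(S)$. If $p<q$, it implies a $q(s)$-open crossing of one of the four rectangles. In both cases the second event is independent of the first, and it has probability at most $Ce^{-c\epsilon d'/s}$ by \eqref{barren} or (P3). Integrate over $p$ using \eqref{integral}. \qed

\section{Proof of Lemma \ref{window}}\label{AB}

Constants in this proof may depend on $\Lambda$. Let $I$ be the interval of levels within $\Lambda\Delta(s)$ of $1/2$. The {\it depth} of a cluster is the largest depth of a binary family of admissible clusters contained in it, or $-1$ if there is none. It is determined by the labels on the cluster. Put
\[
\psi_j(u)=P\big(B(s)\text{ contains a cluster of depth $\ge j$ and diameter}<us\big).
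\]
Then $\psi_0(\delta)=0$.

\step{I} Let $\delta\le u<1$. Every subset of $B(s)$ of diameter less than $u^{7/8}s$ lies in one of at most $Cu^{-2}$ sets $D=B(x,2u^{7/8}s)\cap B(s)$. By Lemma~\ref{merges}(b) and (P2), the expected number of $us$-merges in $D$ with label in $I$ is at most
\[
Cu^{7/4}s^2\Delta(s)\pi_4(us)\le Cu^{7/4}\,\frac{\pi_4(us)}{\pi_4(s)}\le Cu^{7/4-3/2}=Cu^{1/4}.
\]
Suppose that $D$ contains a binary family of admissible clusters of depth $j+1$. Its members $K_0$ and $K_1$ have depth at least $j$. Either one of them has diameter less than $us$, or (B2) gives a $us$-merge in $D$. The label of this merge lies between $t(K_0)$ and $t(K_\emptyset)$, and hence in $I$. So $D$ contains a cluster of depth at least $j+1$ with probability at most $\psi_j(u)+Cu^{1/4}$.

A cluster of depth at least $j+7$ contains $64$ disjoint clusters of depth at least $j+1$. Lemma~\ref{bkr} therefore gives
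\[
\psi_{j+7}(u^{7/8})\le Cu^{-2}\big(\psi_j(u)+Cu^{1/4}\big)^{16}.
\]
If $\psi_j(u)\le u$, the right side is at most $Cu^2$. So there is a constant $u_0\le10^{-3}$ such that, for $\delta\le u\le u_0$,
\[
\psi_j(u)\le u\quad\text{implies}\quad\psi_{j+7}(u^{7/8})\le u^{7/8}.
\]

\step{II} Start from $u=\delta$ and iterate until $u$ first exceeds $u_0$. If $\delta>u_0$, no step is needed. After $m\le C\log\log(1/\delta)$ steps we obtain $u>u_0$ with $\psi_{7m}(u)\le u_0^{7/8}<0.005$.

Outside this event, an admissible binary family of depth $7m+h$ in $B(s)$ has members of diameter at least $us$ down to depth $h$. By (B2) it then contains $2^h-1$ sites that are $us$-merges. By Lemma~\ref{merges}(a), the expected number of such sites in $B(s)$ is at most $Cu_0^{-2}$. For a large constant $h$, Markov's inequality bounds the probability of this by $0.005$. \qed

\section{Proof of Lemma \ref{quads}}\label{AC}

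Put $\rho=1/100$. Suppose that the two boxes are connected at level $p$. Among all self-avoiding $p$-open paths joining them, choose a path $\Gamma$ that can be cut into the smallest number of consecutive pieces of diameter at most $\rho r$. This way of measuring a path is taken from \cite{AB}.

\step{I} We first confine $\Gamma$ to a bounded region. For large $M$, with probability close to one, $B(Mr)$ contains a $1/2$-open and a $1/2$-closed circuit around both boxes. Then the boxes are connected inside $B(Mr)$. Indeed, for $p\le1/2$ the closed circuit blocks all paths, and for $p>1/2$ the open circuit provides a shortcut.

Cut a self-avoiding connecting path in $B(Mr)$ greedily. All its pieces except the last have diameter at least $\rho r/2$, and they are disjoint. By the BK inequality and (P1), the largest number of disjoint $p$-open paths of this diameter in $B(Mr)$ is tight, uniformly in $r$ and $p$. So the number of pieces of $\Gamma$ is tight. Hence there is $M'$ such that $\Gamma\subset B(M'r)$ outside an event of probability $\zeta/2$.

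Next, (P2) and a union bound over a grid of spacing $\epsilon r$ give $\epsilon\in(0,\rho/10)$ with the following property. Outside another event of probability $\zeta/2$, no annulus $B(z,\rho r/2)\setminus B(z,\epsilon r)$ with $z\in B(M'r)$ is crossed by four open and two closed disjoint arms. Discard both events.

\step{II} Let $S_x$ and $S_y$ be the closed squares of radius $r/8$ centered at $rx$ and $ry$. Regard $\Gamma$ as a polygonal arc. Let $\Gamma'$ be a subarc from $\partial S_x$ to $\partial S_y$ that avoids both squares except at its ends. We claim that, for sites $v,w$ on $\Gamma'$,
\begin{equation}\label{simple}
|v-w|\le\epsilon r\quad\text{implies}\quad\diam\Gamma[v,w]\le10\rho r .
\end{equation}
Otherwise $\Gamma[v,w]$ contains at least eight whole pieces. Then $v$ and $w$ cannot be joined by an open path in $B(v,\rho r/2)$: substituting such a path and erasing loops would reduce the number of pieces. The two halves of $\Gamma$ issuing from $v$, and the two issuing from $w$, all leave this box. They give four disjoint open arms, and the arms from $v$ are not connected in the box to those from $w$. So two disjoint closed arms separate them. This was excluded in Step I.

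\step{III} Fix a hexagonal tiling of the plane with cells of diameter at most $\epsilon/10$, and dilate it by $r$. Take the union of the closed cells that meet $\Gamma'$, and fill its holes. The result is a closed polygonal Jordan domain $H$ with $\Gamma'$ in its interior.

We claim that $rx\notin H$. Choose points along $\partial H$ at steps of length at most $\epsilon r/2$, and a nearest site of $\Gamma'$ to each. Consecutive sites are within distance $\epsilon r$. Join them by subarcs of $\Gamma'$. This gives a closed curve contained in the simple arc $\Gamma'$, so its winding number around $rx$ is zero. By \eqref{simple}, it is homotopic to $\partial H$ within distance $11\rho r<r/8$ of $\Gamma'$, and hence without passing through $rx$. So $\partial H$ does not wind around $rx$. In the same way, $ry\notin H$.

Since $H$ is simply connected, it contains neither $\partial S_x$ nor $\partial S_y$. The components of $\partial S_x\cap\operatorname{int}H$ and $\partial S_y\cap\operatorname{int}H$ that contain the ends of $\Gamma'$ are therefore two disjoint crosscuts of $H$. The part of $H$ between them, with the crosscuts as marked arcs, is a quad crossed by $\Gamma'$. After division by $r$, there are only finitely many possibilities for $H$ and the crosscuts, and they do not depend on $r$ or $p$. The resulting quads form the family $\cQ$. \qed

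\end{document}
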